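# On plate and sidewall boundary layers in Rayleigh-Bénard convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossmann and Lohse argued, from Prandtl's law and an assumed shape of the wind, that the ratio of the kinetic boundary layer thicknesses at the sidewall and at the plates scales between $Ra^{-0.22}$ and $Ra^0$. We first show that, at every Prandtl number, the exact dissipation balance excludes most of this range for their mechanism. We then drop all assumptions on the wind and measure each layer by the distance $\lambda$ within which a fixed share of the dissipation occurs. For infinite Prandtl number and any convex cross section of aspect ratio $\Gamma$ we prove $c(\Gamma Nu/Ra)^{1/3}\le\lambda_w/\lambda_p\le C\Gamma$. Both ends are attained by fields that satisfy the momentum equation and the exact heat budgets. At finite Prandtl number the bounds contain one further parameter, which measures inertia. The asymmetry comes from the direction of gravity and needs no wall curvature.

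---

Laboratory convection takes place in a closed container, whose plates and sidewall carry different kinetic boundary layers (BLs) [1]. In water, Xin, Xia and Tong [2] measured a thickness $\delta_p\sim Ra^{-0.16\pm0.02}$ at the plates, while Qiu and Xia [3] found $\delta_w\sim Ra^{-0.26\pm0.03}$ at the sidewall. Later work in rectangular cells gave steeper plate exponents, close to the laminar value [4,5]. The role of the container shape for onset and heat transport has been clarified [6], and simulations have located the dissipation [7,8].

A theory for the ratio of the two thicknesses was given by Grossmann and Lohse [9]. For a cylinder of height $L$ and diameter $d=\Gamma L$ they adopt Prandtl's laws

$$\delta_w/L=a\,Re_w^{-1/2},\qquad \delta_p/L=a\,\Gamma^{1/2}Re_p^{-1/2},\tag{1}$$

with $Re_{w,p}=U_{w,p}L/\nu$ and $a$ of order one. They give the wind the width $2\sqrt{d\delta_w}$ at the wall and equate the volume fluxes of the two layers. Depending on whether the wind keeps this width or spreads over the plate, they obtain

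$$\frac{\delta_w}{\delta_p}=\Gamma^{-1}\ \ \text{(confined)},\qquad \frac{\delta_w}{\delta_p}=4a\Gamma^{-5/2}Re_p^{-1/2}\ \ \text{(unconfined)}.\tag{2}$$

With $Re_p\sim Ra^{0.45}$ this spans $Ra^{-0.22}$ to $Ra^0$. They expect real flows to lie in between.

The closest rigorous work treats a horizontally periodic layer at infinite Prandtl number. Building on a weighted inequality of Doering, Otto and Reznikoff [10,11], Seis [12] bounded the dissipation density near a plate, on distances comparable to the thermal BL, by its global mean times $C\ln^3Ra$. We know of no such estimate for a sidewall, and of no proven bound on the ratio of the thicknesses.

Here we derive such bounds from the Boussinesq equations. We first test (2) against the dissipation balance. We then estimate the plate and sidewall layers without a model for the wind, and show in what sense the result is sharp.

*Exact relations:* We use $L$, $L^2/\kappa$ and the imposed temperature difference as units. The cell is $S\times(0,1)$ with $S$ convex. A largest disk in $S$ has radius $r=\Gamma/2$ and is centered at the origin. The concentric disk of radius $\beta r$ contains $S$, so that $\beta=1$ for a circle and $\beta=\sqrt2$ for a square. Positive constants $c,C$ depend only on $\beta$. The equations are

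$$-\nabla^2\mathbf u+\nabla p=Ra\,T\mathbf e_z-\mathbf A,\qquad \nabla\cdot\mathbf u=0,\qquad \partial_tT+\mathbf u\cdot\nabla T=\nabla^2T,\tag{3}$$

where $\mathbf A=Pr^{-1}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)$. All boundaries are no-slip, the sidewall is insulating, and $T=1,0$ at $z=0,1$. We write $\mathbf u=(\mathbf v,u_z)$, and $\nabla_h$ for the horizontal gradient.

We consider statistically stationary convection with $Nu\ge2$. For $Pr=\infty$ one has $\mathbf A=0$. At finite $Pr$ we assume a regular solution. Let $\langle\cdot\rangle_S$ be the average over time and cross section, $\langle\cdot\rangle$ that over time and volume, $\|f\|^2=\langle|f|^2\rangle$, and $\Theta(z)=\langle T\rangle_S$. The maximum principle and the standard budgets [1] read

$$0\le T\le1,\quad \langle u_zT\rangle_S=Nu+\Theta',\quad E:=\|\nabla\mathbf u\|^2=Ra(Nu-1),\quad \|\nabla T\|^2=Nu.\tag{4}$$

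In particular $Ra\,Nu\le2E$. We measure inertia by

$$M=E^{-1/2}\inf_q\|\mathbf A-\nabla q\|,$$

which vanishes at $Pr=\infty$. For any solenoidal field $\mathbf V$ that vanishes on the boundary, (3) gives

$$\langle\nabla\mathbf u:\nabla\mathbf V\rangle=Ra\langle(T-\tfrac12)V_z\rangle-\langle\mathbf A\cdot\mathbf V\rangle,\qquad |\langle\mathbf A\cdot\mathbf V\rangle|\le ME^{1/2}\|\mathbf V\|.\tag{5}$$

The constant $\frac12$ is immaterial because $\langle V_z\rangle_S=0$.

Let $n(\mathbf x)$ be the distance from the sidewall, set to zero outside $S$. On a convex domain, Hardy's inequality holds in the form $\|\mathbf u/n\|\le2\|\nabla_h\mathbf u\|$ [13]. Hence $Nu-1\le\frac12\|u_z\|\le rE^{1/2}$, that is,

$$Nu-1\le r^2Ra.\tag{6}$$

*Confined and unconfined flow:* Take a circular cell and any $Pr$. As in [9], let the mean wind carry the volume flux $b\delta_wU_w$ through a strip along the sidewall, of depth $\delta_w$ and arc length $b\ge2\sqrt{\Gamma\delta_w}$. We need this only over half of the cell height.

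Use polar coordinates $(\rho,\vartheta)$ and put $\rho_0=r-\delta_w$. Since $u_z=0$ at the wall, the flux is

$$\iint u_z\,\rho\,d\rho\,d\vartheta=-\iint\tfrac12(\rho^2-\rho_0^2)\,\partial_\rho u_z\,d\rho\,d\vartheta .$$

We have $\frac12(\rho^2-\rho_0^2)\le\rho(\rho-\rho_0)$. By the Cauchy-Schwarz inequality, the squared flux is therefore at most $\frac13b\delta_w^3\int_S|\nabla\mathbf u|^2$. Averaging in time and integrating over the height gives

$$bU_w^2/\delta_w\le\tfrac{\pi}{6}\Gamma^2E.$$

In our units $U_w=Pr\,Re_w$, and (1) implies $b/\delta_w\ge2(\Gamma/a)^{1/2}Re_w^{1/4}$. Thus

$$Re_w^{9/4}\le\tfrac{\pi}{12}a^{1/2}\Gamma^{3/2}E/Pr^2 .$$

Using (1) once more,

$$\frac{\delta_w}{\delta_p}\ \ge\ \Big(\frac{12}{\pi}\Big)^{2/9}a^{-1/9}\,\Gamma^{-5/6}\,Re_p^{1/2}\left[\frac{Pr^2}{Ra(Nu-1)}\right]^{2/9}.\tag{7}$$

Inequality (7) is our first result. It holds whatever the width of the wind over the plates, so it covers both flows in (2) and all intermediate ones.

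If $E/Pr^2\lesssim Re_p^3$, it replaces the lower limit $Re_p^{-1/2}$ by $Re_p^{-1/6}$. With $Re_p\sim Ra^{0.45}$ and $Nu\sim Ra^{0.30}$, it replaces $Ra^{-0.22}$ by $Ra^{-0.064}$. The unconfined law could persist with this $Re_p$ only if $Nu$ grew faster than $Ra$, which (6) forbids.

We now abandon (1) and every assumption on the wind. Let $D_p(\delta)$ and $D_w(\delta)$ be the contributions to $E$ from within a distance $\delta$ of the plates and of the sidewall. Define

$$\lambda_{p}=\inf\{\delta:D_{p}(\delta)\ge E/4\},\qquad \lambda_{w}=\inf\{\delta:D_{w}(\delta)\ge E/4\}.$$

A BL that carries more than a quarter of the dissipation has $\lambda$ of the order of its thickness. Any other fixed share changes only the constants below. Clearly $\lambda_p\le\frac12$ and $\lambda_w\le r$.

*Dissipation at the plates:* We use the weight of Refs. [10–12], in a form that is compatible with a no-slip sidewall and needs no Fourier modes. Put $\boldsymbol\Psi=\int_0^z\mathbf v\,dz'$. This field vanishes on the sidewall, and $\nabla_h\cdot\boldsymbol\Psi=-u_z$. For any smooth $\phi(z)$,

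$$\mathbf V_\phi=\big(\partial_z(\phi\boldsymbol\Psi),\ \phi u_z\big)=\phi\,\mathbf u+\phi'\boldsymbol\Psi$$

is solenoidal and vanishes on the sidewall and on the bottom plate. It also vanishes on the top plate if $\phi'(1)=0$. For $0<\delta\le\frac12$ we therefore choose

$$\phi=\frac1s+\frac{s}{(1+\delta)^2},\qquad s=z+\delta .$$

Consider first the viscous term of (5). Write $\boldsymbol\zeta=\boldsymbol\Psi/s$, $\xi=u_z/s$ and $\mathbf W=\mathbf V_{1/s}=(\boldsymbol\zeta',\xi)$, where primes denote $\partial_z$. Then $\mathbf v=\boldsymbol\zeta+s\boldsymbol\zeta'$, and differentiation gives the pointwise identities

$$\nabla\mathbf u:\nabla\mathbf W=s|\nabla\mathbf W|^2+\partial_z\big(|\boldsymbol\zeta'|^2+\tfrac12|\nabla_h\boldsymbol\zeta|^2+\tfrac12\xi^2\big),$$

$$\nabla\mathbf u:\nabla\mathbf V_s=s|\nabla\mathbf u|^2+\partial_z\big(|\mathbf v|^2+\tfrac12|\nabla_h\boldsymbol\Psi|^2+\tfrac12u_z^2\big).$$

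Both brackets vanish at $z=0$ and are nonnegative at $z=1$. Therefore

$$K:=\langle s|\nabla\mathbf W|^2\rangle\le\langle\nabla\mathbf u:\nabla\mathbf V_\phi\rangle.\tag{8}$$

The buoyancy term is $Ra\int_0^1\phi H'\,dz$, where by (4)

$$H(z)=\int_0^z\langle u_zT\rangle_S\,dz'=Nu\,z-1+\Theta(z)\le Nu\,z .$$

We have $H(1)=Nu-1$, $\phi(1)\le2$ and $0\le-\phi'\le s^{-2}$. Integration by parts gives

$$\int_0^1\phi H'\,dz\le2(Nu-1)+\int_0^1(-\phi')H\,dz .$$

The last integral is at most $Nu\ln(1+1/\delta)$.

For very small $\delta$ a second bound is better. From $\langle u_z^2\rangle_S\le zE$ we get $H\le\frac13z^{3/2}E^{1/2}$. Using this for $z<1/Ra$ and $H\le Nu\,z$ elsewhere, the integral is at most $\frac23Nu^{1/2}+Nu\ln Ra$. Combining the two cases, the buoyancy term is at most

$$2E+Ra\,Nu\,(1+\Lambda),\qquad \Lambda=\ln\min(1/\delta,Ra).$$

For the inertial term, note that $|\mathbf V_\phi|\le2|\mathbf u|/z+|\boldsymbol\Psi|/z^2$. The one-dimensional Hardy inequalities $\|\mathbf u/z\|\le2\|\mathbf u'\|$ and $\|\boldsymbol\Psi/z^2\|\le\frac23\|\mathbf v/z\|$ give $\|\mathbf V_\phi\|\le6E^{1/2}$. Equations (5) and (8) now yield

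$$K\le2E\,(2+\Lambda+3M).$$

It remains to recover $\nabla\mathbf u$ from $K$. We have $\nabla\mathbf u=s\nabla\mathbf W+G$, where the nonzero entries of $G$ are $2\boldsymbol\zeta'$, $\nabla_h\boldsymbol\zeta$ and $\xi$. These vanish at $z=0$, and $|G'|\le2|\nabla\mathbf W|$. By the Cauchy-Schwarz inequality,

$$\langle|G|^2\rangle_S\le4K\ln(s/\delta)\le4Kz/\delta .$$

Over $0<z<\delta$, each of $\langle|G|^2\rangle_S$ and $\langle s^2|\nabla\mathbf W|^2\rangle_S$ thus integrates to at most $2\delta K$. The bottom layer dissipates at most $8\delta K$. Reflection ($z\to1-z$, $T\to1-T$, $u_z\to-u_z$) handles the top layer, so

$$D_p(\delta)\le32\,\delta E\,\big[2+\ln\min(1/\delta,Ra)+3M\big].\tag{9}$$

The shape of $S$ has played no role. Compared with [12], estimate (9) allows sidewalls and inertia, holds for all $\delta$, and contains one logarithm instead of three. That logarithm is bounded independently of $Ra$ at fixed $\delta$. Setting $\delta=\lambda_p$ therefore gives

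$$\lambda_p\ge\frac{c}{1+M}.\tag{10}$$

Without inertia, no asymptotically thin plate layer can hold a fixed share of the dissipation. In this sense (10) proves the saturation of the kinetic BL that was postulated for large $Pr$ in [14].

*Dissipation at the sidewall:* No conservation law fixes the buoyant power as a function of the wall distance, so a different argument is needed. We compare the flow with a copy pulled slightly away from the wall. Such comparisons are known from elliptic regularity theory [15].

Let $\ell\le r$. Choose a smooth function $0\le\chi(\mathbf x)\le1$ on the plane, equal to 1 for $n\le\ell/4$ and to 0 for $n\ge3\ell/4$, with first and second derivatives bounded by $C/\ell$ and $C/\ell^2$. Mollifying the indicator of $\{n<\ell/2\}$ provides one. Define

$$\mathbf Y(\mathbf x,z)=\big((1+2\delta\chi/r)\,\mathbf x,\ z\big).$$

Then $|D\mathbf Y-I|\le C\delta/\ell$ and $|D^2\mathbf Y|\le C\delta/\ell^2$. For $\delta\le c\ell$ this map is a diffeomorphism. It is the identity on $\{n\ge\ell\}$ and hence maps $\{n<\ell\}$ onto itself.

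Every point with $n<\delta$ is sent outside the cell. Indeed, $\chi=1$ there. If $(1+2\delta/r)\mathbf x$ were in $S$, convexity would place the disk of radius $2\delta/(1+2\delta/r)\ge\delta$ around $\mathbf x$ inside $S$, a contradiction.

Extend $\mathbf u$ by zero and take its Piola transform,

$$\tilde{\mathbf u}=\det(D\mathbf Y)\,(D\mathbf Y)^{-1}\,\mathbf u\circ\mathbf Y .$$

It is solenoidal, because $\nabla\cdot\tilde{\mathbf u}=\det(D\mathbf Y)(\nabla\cdot\mathbf u)\circ\mathbf Y$. It vanishes on the plates and for $n<\delta$, and it equals $\mathbf u$ for $n\ge\ell$. For $n<\ell$,

$$|\nabla\tilde{\mathbf u}|\le(1+C\delta/\ell)\,|\nabla\mathbf u|\circ\mathbf Y+C\delta\ell^{-2}\,|\mathbf u|\circ\mathbf Y .$$

By Hardy's inequality, the norm of $\mathbf u$ restricted to $n<\ell$ is at most $2\ell E^{1/2}$. Changing variables, we obtain

$$\|\nabla\tilde{\mathbf u}\|^2\le(1+C\delta/\ell)E,\qquad \|\tilde{\mathbf u}-\mathbf u\|\le C\delta E^{1/2}.\tag{11}$$

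For the second estimate, write $\mathbf u\circ\mathbf Y-\mathbf u$ as the integral of $\nabla\mathbf u$ along the displacement. Its length is at most $2\beta\delta$, and the intermediate maps have Jacobians close to one.

Now use $\mathbf V=\tilde{\mathbf u}-\mathbf u$ in (5). Since $\mathbf V=-\mathbf u$ for $n<\delta$,

$$D_w(\delta)\le\|\nabla\mathbf V\|^2=\|\nabla\tilde{\mathbf u}\|^2-E-2\langle\nabla\mathbf u:\nabla\mathbf V\rangle .$$

By convexity, $n\ge\ell$ on $(1-\ell/r)S$. So $\mathbf V$ occupies a volume fraction of at most $2\ell/r$. With $|T-\frac12|\le\frac12$, (5) and (11) give

$$D_w(\delta)\le C\delta\,\big[E/\ell+Ra\,(\ell/\Gamma)^{1/2}E^{1/2}+ME\big].$$

For $\delta>c\ell$ this holds trivially, since $D_w\le E$. The first two terms balance at

$$\ell_*=(\Gamma Nu/Ra)^{1/3}.$$

By (6), $\ell_*^3\le4r^3$, so $\ell=\ell_*/2$ is allowed. We arrive at

$$D_w(\delta)\le C\,\delta E\,(\ell_*^{-1}+M),\qquad \lambda_w\ge\frac{c}{\ell_*^{-1}+M}.\tag{12}$$

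*Ratio of the thicknesses:* Combining (10) and (12) with $\lambda_p\le\frac12$ and $\lambda_w\le\Gamma/2$ gives, at every Prandtl number,

$$\frac{c}{(Ra/\Gamma Nu)^{1/3}+M}\ \le\ \frac{\lambda_w}{\lambda_p}\ \le\ C\,\Gamma\,(1+M).\tag{13}$$

At $Pr=\infty$, and more generally for $M\le1$,

$$\boxed{\,c\left(\frac{\Gamma\,Nu}{Ra}\right)^{1/3}\le\frac{\lambda_w}{\lambda_p}\le C\,\Gamma\,}\tag{14}$$

Inequalities (13) and (14) are our main result. They hold for any number of rolls, for any time dependence, and for square cells as well as round ones. For $Nu\sim Ra^{1/3}$, the range (14) runs from $Ra^{-2/9}$ to $Ra^0$.

The two boundaries differ because the local buoyant power is $Ra$ times the vertical convective heat flux. The same total heat flux crosses every horizontal plane, so this power cannot pile up near a plate. A thin layer on the sidewall, by contrast, can carry all of it. A layer of thickness $\ell$ with a temperature contrast of order one moves at a speed of order $Ra\,\ell^2$. It transports $Nu\sim Ra\,\ell^3/\Gamma$, which gives $\ell\sim\ell_*$.

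*Size of the inertial term:* $M$ is controlled by the Reynolds number $Re_m=\sup|\mathbf u|/Pr$. Put $\mathbf A_1=\partial_t\mathbf u/Pr$. Multiplying (3) by $\mathbf A_1$ and using stationarity gives $\langle\mathbf A\cdot\mathbf A_1\rangle=(Ra/Pr)\langle T\partial_tu_z\rangle$. By the temperature equation,

$$\langle T\partial_tu_z\rangle=-\langle u_z\partial_tT\rangle=\langle\nabla u_z\cdot\nabla T\rangle-\langle(T-\tfrac12)\mathbf u\cdot\nabla u_z\rangle\le E\Big(\sqrt{\tfrac2{Ra}}+\tfrac1{2\pi}\Big)\le\frac E2 .$$

Here we used (4) and $\|\mathbf u\|\le E^{1/2}/\pi$. The latter, with $1\le Nu-1\le\frac12\|u_z\|$, also implies $Ra\ge4\pi^2$. Finally, $\|\mathbf A\|^2\le\|\mathbf A-\mathbf A_1\|^2+2\langle\mathbf A\cdot\mathbf A_1\rangle$, so

$$M^2\le Re_m^2+Ra/Pr.\tag{15}$$

The lower bound in (14) thus extends to $Re_m\lesssim\ell_*^{-1}$ and $Pr\gtrsim Ra\,\ell_*^2$. For laminar layers around an inviscid core, a scale estimate gives $M\sim Re^{1/2}$. The inertial terms in (10) and (12) then correspond to Prandtl's thickness.

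*Sharpness:* Fix the container and let $Pr=\infty$. In the spirit of Howard [16] and Chan [17], call a steady pair $(\mathbf u,T)$ admissible if it satisfies the momentum equation, incompressibility, all boundary conditions, and all of (4). Only the pointwise temperature equation is dropped. Our proof of (14) applies to every admissible pair.

We construct admissible pairs at both ends of (14), with $Nu=N+O(1)$, for any $N$ in the range

$$Ra^{1/4}\le N\le B^{-2}Ra^{1/3}.$$

Here $B$ is a large fixed number and $Ra$ is large. In this construction, constants may depend on the container but not on $B$, $N$ or $Ra$. Near the plates we use a hierarchy of scales, as in [17–19].

For any smooth $\Phi$ with compact support in the cell and any profile $\Theta$, the fields

$$\mathbf u=(\nabla_h\partial_z\Phi,\ -\nabla_h^2\Phi),\qquad T=\Theta(z)+\theta,\qquad \theta=\nabla^4\Phi/Ra$$

solve the momentum equation, with $p=\partial_z\nabla^2\Phi+Ra\int\Theta\,dz$. We take $\Phi=\sum_{j=0}^mF_j(\mathbf x)g_j(z)$.

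For the vertical profiles, let $\psi$ rise smoothly from $0$ on $(-\infty,1]$ to $\pi/2$ on $[2,\infty)$. Put $l_j=2^{-j}l_0$ and $\psi_j=\psi(\min(z,1-z)/l_j)$. Set

$$g_0=\sin\psi_0,\qquad g_j=\sin\psi_j\cos\psi_{j-1}\quad(j\ge1).$$

Only neighboring profiles overlap, and $\sum_j g_j^2=\sin^2\psi_m$. Fix $l_m$ by $N\int_0^1\cos^2\psi_m\,dz=1$, which implies $\frac14<Nl_m<\frac12$. Fix $m$ by $\frac1{32}<l_0\le\frac1{16}$.

For the horizontal patterns, fix a smooth $f\neq0$ with zero mean and support in the unit disk. Each $F_j$ is a multiple of a sum of disjoint translates of $f(k_j\mathbf x)$, normalized by $\langle|\nabla_h\nabla_h^2F_j|^2\rangle_S=Ra\,N$.

- For $j\ge1$ take $k_j=BN^{2/3}l_j^{-1/3}$. The copies fill a fixed fraction of one of two disjoint interior squares, according to the parity of $j$.
- For $j=0$ take $k_0=B^{-1}(Ra/N)^{1/3}$. The copies form one row within a distance $C/k_0$ of the sidewall and cover an area fraction of order $1/k_0$.

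Different terms have disjoint supports, and $\langle\theta\rangle_S=0$. The convective flux is

$$J=\frac1{Ra}\sum_j\big\langle g_j^2|\nabla_h\nabla_h^2F_j|^2-2g_jg_j''(\nabla_h^2F_j)^2+g_jg_j''''|\nabla_hF_j|^2\big\rangle_S=N\sin^2\psi_m+e(z).$$

Term $j$ contributes at most $CN(k_jl_j)^{-2}$ to $|e|$, on a set of length $Cl_j$. For $j\ge1$ we have $(k_jl_j)^2=B^2(Nl_j)^{4/3}$, while $N/k_0^2\to0$ as $Ra\to\infty$. Summing the geometric series gives

$$\int_0^1|e|\,dz\le CB^{-2},\qquad \sup|e|\le CNB^{-2}.$$

The normalization and the range of $N$ also give

$$\sup\theta^2\le\frac{CN}{Ra}(k_m^2+k_0^3)\le CB^{-3},\qquad \|\nabla\theta\|^2\le\frac{CN}{Ra}\sum_jl_jk_j^4\le CNB^{-2}.$$

Define $Nu=1+\int_0^1J\,dz=N+O(B^{-2})$ and $\Theta=1-Nu\,z+\int_0^zJ\,dz'$. The thermal boundary conditions and the heat balance of every plane then hold exactly. The kinetic budget follows from the momentum equation.

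Within $l_m$ of a plate, $T$ is linear and lies in $[0,1]$. Elsewhere $T$ differs by $O(1/B)$ from $1-N\int_0^z\cos^2\psi_m\,dz'$, which lies in $[\frac14,\frac34]$. Hence $0\le T\le1$ for large $B$. Moreover,

$$\|\nabla T\|^2=\big(q+O(1/B)\big)N<Nu,\qquad q=\frac{\int_0^2\cos^4\psi}{\int_0^2\cos^2\psi}<1 .$$

To reach equality, add a term $F_eg_0$ in a third interior square, with wavenumber $k_e$ and with $N_e$ in place of $N$. It adds thermal dissipation of order $N_ek_e^4/Ra$. Its contributions to $J$ and $\theta^2$ are only of order $N_e$ and $N_ek_e^2/Ra$. As $N_e$ runs from $0$ to $CN\,Ra/k_e^4$, the difference $\|\nabla T\|^2-Nu$ therefore passes through zero. For sufficiently large $k_e$ the other estimates are unchanged, and the pair is admissible.

The row $j=0$ dissipates at least $Ra\,N\int g_0^2\,dz\ge\frac34Ra\,N$, so $\lambda_w\le C/k_0$. Together with (10) this gives $\lambda_w/\lambda_p\le CB\ell_*$, the lower end of (14). If the row is instead placed on a fixed interior circle that avoids the squares, then $\lambda_w/\lambda_p\ge c$, the upper end. No argument based only on the momentum equation and (4) can therefore improve the dependence of (14) on $Ra$ and $Nu$ in this range.

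*Wall shear and comparison with experiment:* Experiments often determine the thickness as $U/\gamma$, where $\gamma$ is the shear rate at the wall. Letting $\delta\to0$ in (9) and (12), and using $|S|\le r|\partial S|$, bounds the rms shear rates:

$$\gamma_p^2\le16E\,(2+\ln Ra+3M),\qquad \gamma_w^2\le C\Gamma E\,(\ell_*^{-1}+M).$$

Without inertia these become

$$\gamma_p\le C\,(Ra\,Nu\ln Ra)^{1/2},\qquad \gamma_w\le C\,\Gamma^{1/3}Ra^{2/3}Nu^{1/3}.\tag{16}$$

If both bounds were attained with $U_w\sim U_p$, the slope thicknesses would obey $\delta_w/\delta_p\sim(Nu/Ra)^{1/6}$, up to the logarithm. Table I lists the resulting exponents.

| | $\gamma_p$ | $\delta_p$ | $\delta_w$ | $\delta_w/\delta_p$ |
|---|---|---|---|---|
| experiment [2,3] | $0.66$ | $-0.16\pm0.02$ | $-0.26\pm0.03$ | $-0.10\pm0.04$ |
| flux mechanism, Eq. (2) | | | | $-0.22$ to $0$ |
| flux mechanism with Eq. (7) | | | | $-0.064$ to $0$ |
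| bounds (16), if attained | $0.65$ | $-0.15$ | $-0.27$ | $-0.12$ |

**Table I.** Exponents of $Ra$, for $Nu\sim Ra^{0.30}$ and ignoring logarithms. The middle rows use $Re_p\sim Ra^{0.45}$, as in [9]. The last row uses $U\sim Ra^{0.5}$, as measured at the plate in [2].

The last row is close to the measurements, but this is an observation and not a derivation of them. In water $M$ is large, we have not shown that (16) is attained, and the later plate data [4,5] point to inertial layers. Simulations at large $Pr$, in both round and square cells, could measure $D_p$, $D_w$ and $M$ directly.

In conclusion, the dissipation balance limits the flux mechanism of [9] to less than a third of its proposed range of exponents, at any Prandtl number. Independently of that model, the Boussinesq equations confine the ratio of the sidewall and plate dissipation thicknesses to the range (13). At infinite Prandtl number this range has no logarithmic corrections and is optimal for the exact budgets. Two questions remain open: where in the range the solutions of the full temperature equation lie, and whether it can be narrowed when inertia dominates.
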